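\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}

\begin{document}
\title{$T$-systems, heights and dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For initial data on an arbitrary stepped surface, the solution of the octahedron recurrence at a
given point is a dimer partition function on the graph dual to the shadow of that point. We give
a short, self-contained proof of this theorem of Speyer and Di Francesco. In terms of height
functions, the exponents of all the face weights, inner and external, are given by one linear
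formula. A mutation of the surface then concerns a single height, and the invariance of the
partition function reduces to a geometric sum with at most two terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $T$-system of type $A$, or octahedron recurrence, is a discrete evolution equation in $2+1$
dimensions. It occurs as a functional relation in solvable lattice models \cite{KNS} and as a
deformation of Dodgson's rule for determinants \cite{RR}. Its solutions are Laurent polynomials in
the initial data \cite{FZ}. For flat data, their monomials enumerate the domino tilings of an Aztec
diamond \cite{RR,EKLP}.

For data on an arbitrary stepped surface, the Aztec diamond is replaced by a graph with faces of
degrees $4$, $6$ and $8$. This is the main theorem of Di Francesco's paper \cite[Section 3.5]{DF}.
It is derived there from a flat $GL_N$ connection, by expanding a minor into non-intersecting
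paths and converting the paths into dimers. The formula had been found in another language by
Speyer \cite{SPY}, who gave two arguments. One uses Kuo's condensation \cite{KUO}, and does not
check all the exponents because of the number of cases. The other completes the graph to an
infinite one and transforms it by urban renewal \cite{PRO}. The latter, which Henriques adapted to
bounded domains \cite{HEN}, is the simplest complete proof that we know of.

This note gives a simpler proof of the same result, stated below as Theorem \ref{main}. We encode a
dimer configuration by its height function. A mutation of the surface then changes the interval
allowed for one height. Summing over that height before and after the mutation gives the same
monomial, because the minimum and the maximum of two numbers add up to their sum. One computation
covers all the local shapes of the surface and all the local dimer configurations, in the bulk and
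at the boundary. No outside result is used.

Several ideas are borrowed. The truncation of the surface, the filling of the exterior by
diagonal dimers, and the induction on the volume under the light cone come from \cite{SPY,HEN}.
Height functions are classical \cite{THU,EKLP}. For flat data, summing over some heights while
fixing the others underlies the compatible alternating sign matrices of \cite{RR,EKLP}, and domino
shuffling is treated as a height process in \cite{ZHA}. Sums over heights or order ideals are known
to give $F$-polynomials of cluster algebras \cite{EF,GW,MMSV}, and our weights have the form of
monomials in the variables $\hat y$ of \cite{FZIV}. The use of minima and maxima recalls the
piecewise linear involutions of \cite{KB}. Our contribution is the direct argument of Section 3.

Section 2 defines the dimer model and reduces the problem to surfaces lying under the light cone.
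Section 3 introduces the heights, shows invariance under mutation, and concludes. In Section 4 we
compare the argument with the earlier ones.

\section{$T$-system and Dimers: the model}

\subsection{Definitions and initial data}

We consider the recursion
\begin{equation}\label{tsys}
T_{i,j,k+1}T_{i,j,k-1}=T_{i+1,j,k}T_{i-1,j,k}+T_{i,j+1,k}T_{i,j-1,k}
\end{equation}
for variables indexed by the points of $\Z^3$ whose coordinate sum has a fixed parity. We call $k$
the \emph{time} and the points $x=(i_x,j_x)$ of $\Z^2$ \emph{sites}. The \emph{neighbors} of a site
are the four sites at distance $1$. A \emph{stepped surface} $\bk$ assigns to each site a time $k_x$
of the right parity, with $|k_x-k_y|=1$ for neighbors $x,y$. The initial data $I(\bk,\bt)$ are the
conditions $T_{x,k_x}=t_x$. The identity to be proved is between rational functions of the $t_x$,
so we may take these to be positive reals. Half-integer powers then make sense.

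If the four neighbors of $x$ are at time $k_x+1$, the \emph{mutation} at $x$ replaces $k_x$ by
$k'_x=k_x+2$ and $t_x$ by $t'_x=T_{x,k_x+2}$. The new data $I(\bk',\bt')$ define the same solution.

Since \eqref{tsys} is invariant under translations and time reversal, it is enough to compute
$T_{0,0,n}$ for $n\geq k_o$, where $o=(0,0)$. The \emph{light cone} of this point, and the set of
sites where the surface is strictly below it, are
$$p_x=n-|i_x|-|j_x|,\qquad S=\{x\in\Z^2:\ k_x<p_x\}.$$
As usual $S$ is assumed finite, which is the condition for the recursion to terminate. Since $k_x$
changes by $\pm1$ between neighbors,
\begin{equation}\label{mono}
\text{the even number $p_x-k_x$ drops by $0$ or $2$ at each step away from $o$.}
\end{equation}
Each unit square of $\Z^2$ has a \emph{near} corner, closest to $o$, an opposite \emph{far} corner,
and two \emph{middle} corners.

\subsection{Shadows and dimer models on 4-6-8 graphs}

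The times around a unit square read either $m,m+1,m,m+1$ or $m-1,m,m+1,m$. In the second case we
cut the square along the diagonal joining the two corners at time $m$. In other words,
\begin{equation}\label{diag}
\begin{gathered}
\text{a diagonal is drawn from the corner $x$ if and only if}\\
\text{the two neighbors of $x$ in the square are at different times.}
\end{gathered}
\end{equation}
This divides the plane into square and triangular \emph{tiles}. Their sides are the \emph{edges},
and each is a lattice edge or a diagonal. The number of edges at a site $x$ is $v(x)\in\{4,6,8\}$.

The \emph{shadow} of $(0,0,n)$ consists of the tiles with a corner in $S$. An edge is \emph{active}
if it has an endpoint in $S$. The dual graph ${\mathcal D}^*$ has a vertex in each tile of the
shadow and an edge across each active edge. Its \emph{inner faces} are the sites of $S$, and its
\emph{external faces} are the other endpoints of active edges. When $S$ is empty, that is, when
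$n=k_o$, we count $o$ as the only external face.

\begin{defn}\label{dimers}
A \emph{dimer configuration} is a perfect matching of ${\mathcal D}^*$, viewed as a set $M$ of
active edges containing exactly one side of each tile of the shadow. If $D_x$ is the number of
edges of $M$ at $x$, its weight and the partition function are
\begin{equation}\label{weight}
w(M)=\prod_{x\in S}t_x^{\frac{v(x)}{2}-1-D_x}\prod_{x\ {\rm external}}t_x^{1-D_x},
\qquad Z(\bk,\bt)=\sum_M w(M).
\end{equation}
\end{defn}

\begin{remark}
This is the model of \cite[Section 3.5]{DF}. There the shadow is introduced with the help of
figures. We have made it explicit through the set $S$, as in \cite{SPY,HEN}. The figures of
\cite{DF} show only half of some boundary squares, and they include auxiliary triangles whose dual
vertices are later erased. Neither convention affects ${\mathcal D}^*$.
\end{remark}

\subsection{Truncation}

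We call $\bk$ \emph{truncated} if $k_x\leq p_x$ for all $x$, so that $k_x=p_x$ outside $S$. We call a
unit square \emph{frozen} if it has no corner in $S$.

\begin{lemma}\label{trunc}
Replacing every $k_x$ by $\min(k_x,p_x)$ changes neither $T_{0,0,n}$ nor $Z(\bk,\bt)$. On a
truncated surface, each frozen square is cut between its middle corners. In every other unit
square, all tiles belong to the shadow and the diagonal, if any, is active.
\end{lemma}

\begin{proof}
The minimum is a stepped surface with the same set $S$. The relation that computes $T_{x,m}$ for
$k_x<m\leq p_x$ involves only points $(y,m')$ with $k_y\leq m'\leq p_y$, so $T_{0,0,n}$ is
unchanged. By \eqref{mono}, so are the times of the sites of $S$ and of their neighbors.

The near corner of a non-frozen square lies in $S$, by \eqref{mono}. If a middle corner does too,
then all four times are unchanged, and any diagonal or tile of the square touches $S$. Otherwise
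the near corner is the only one in $S$, and both middle corners lie on the cone. The square then
contributes one tile with two active sides, whatever the time of the far corner. After truncation
the near and far corners have equal times, so this tile is the whole square. Finally, after
truncation a frozen square lies on the cone, and is cut as stated.
\end{proof}

\section{$T$-system and Dimers: the proof}

\subsection{Height interpretation}

Let $\bk$ be truncated. Orient the lattice edges in the $i$ direction towards earlier time, and
those in the $j$ direction towards later time. A square tile becomes an oriented cycle. The sides of
a cut square form two oriented paths from one end of the diagonal to the other, and we orient the
diagonal backwards. Now every tile is an oriented cycle, so incoming and outgoing arrows alternate
around each site. (Up to reversal, this is the quiver attached to $\bk$ in \cite{DF}.)

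Give an arrow $e:x\to y$ the length $\ell_e=\half|i_x-i_y|$. Each tile has two sides of nonzero
length, and each site meets two edges of length zero. The total length is therefore $1$ around a
tile, and $\frac{v(x)}2-1$ at a site $x$.

\begin{defn}
A \emph{height function} is a map $\phi:\Z^2\to\half\Z$ such that
\begin{itemize}
\item[(H1)] $\phi_x-\half|i_x|$ is an integer, equal to $0$ if $x\notin S$;
\item[(H2)] $d_e:=\ell_e+\phi_x-\phi_y\geq 0$ for every arrow $e:x\to y$.
\end{itemize}
\end{defn}

The $d_e$ are non-negative integers with sum $1$ around each tile. Hence each tile has one side
with $d_e=1$, and its other sides have $d_e=0$. As $x$ has equally many incoming and outgoing
arrows, we also have
\begin{equation}\label{eps}
\epsilon_x:=\sum_{x\to y}\phi_y-\sum_{y\to x}\phi_y
=\sum_{e\ni x}(\ell_e-d_e)=\frac{v(x)}{2}-1-\sum_{e\ni x}d_e .
\end{equation}

\begin{lemma}\label{heights}
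The map $\phi\mapsto M=\{e\ {\rm active}:\ d_e=1\}$ is a bijection from height functions to dimer
configurations, and $w(M)=\prod_{x\in\Z^2}t_x^{\epsilon_x}$, where almost all $\epsilon_x$ vanish.
\end{lemma}

\begin{proof}
On the cone, the arrows in the $i$ direction point towards larger $|i|$. So (H1) gives $d_e=0$ on
all inactive lattice edges, and hence $d_e=1$ on the diagonals of frozen squares. By Lemma
\ref{trunc} there are no other inactive edges. Thus $M$ is a dimer configuration, and it determines
all the $d_e$, hence $\phi$.

Conversely, given $M$, let $d$ be the indicator function of $M$ together with the frozen diagonals.
Then $\ell-d$ sums to zero around every tile, so there is a function $\phi$ with
$\phi_y-\phi_x=\ell_e-d_e$ for all arrows $e:x\to y$. The increments of $\phi_x-\half|i_x|$ are
integers, and they vanish on inactive lattice edges. These edges connect the complement of $S$,
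since by \eqref{mono} a walk moving away from $o$ cannot enter $S$. Adding a constant to $\phi$
therefore gives (H1).

For $x\in S$, \eqref{eps} is the exponent in \eqref{weight}. Let $x\notin S$, $x\neq o$, and let $f$
be the number of frozen diagonals at $x$, so that $\epsilon_x=\frac{v(x)}2-1-f-D_x$. The site $x$ is
a middle corner of two unit squares. Their near corners $y,y'$ are the neighbors of $x$ closer to
$o$, with $y=y'$ if $x$ is on an axis. Thus $f$ counts the entries of $(y,y')$ that lie outside $S$.
These are exactly the neighbors of $x$ at time $k_x+1$, so \eqref{diag} gives $v(x)=4,6,6$ for
$f=0,1,2$. If $f\leq1$, then $x$ is external and $\epsilon_x=1-D_x$. If $f=2$, then no edge at $x$
is active and $\epsilon_x=0$. Lastly, if $o\notin S$, then $S$ is empty, $v(o)=4$ and $\epsilon_o=1$.
\end{proof}

\subsection{Invariance under mutation}

By Lemma \ref{heights}, $Z(\bk,\bt)$ is a sum over height functions in which each arrow $y\to z$
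contributes the factor $t_y^{\phi_z}t_z^{-\phi_y}$, the exponents being collected site by site.

\begin{lemma}\label{mutation}
Let $\bk$ be truncated, and let $I(\bk',\bt')$ be obtained from $I(\bk,\bt)$ by a mutation at a site
$x\in S$. Then $\bk'$ is truncated and $Z(\bk',\bt')=Z(\bk,\bt)$.
\end{lemma}

\begin{proof}
The surface $\bk'$ is truncated because $k_x\leq p_x-2$. Put $a_\pm=x\pm(1,0)$, $b_\pm=x\pm(0,1)$,
$A=t_{a_+}t_{a_-}$ and $B=t_{b_+}t_{b_-}$, so that $t_xt'_x=A+B$. No diagonal ends at $x$ on either
surface, and the mutation reverses the four arrows at $x$:
$$
\begin{matrix} &&b_+&&\\ &&\uparrow&&\\ a_-&\to&x&\leftarrow&a_+\\ &&\downarrow&&\\ &&b_-&&\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix} &&b_+&&\\ &&\downarrow&&\\ a_-&\leftarrow&x&\to&a_+\\ &&\uparrow&&\\ &&b_-&&\end{matrix}
$$
For each of the four pairs $a\in\{a_\pm\}$, $b\in\{b_\pm\}$, it either removes a diagonal $b\to a$ or
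creates a diagonal $a\to b$, by \eqref{diag}. Both operations multiply the weight by
$t_a^{\phi_b}t_b^{-\phi_a}$. No other arrow changes.

On either surface, the two arrows joining $a$ and $b$ through $x$ belong to one tile, so their
$d_e$ add up to $0$ or $1$. This says that
\begin{equation}\label{ring}
\phi_a-\phi_b=\pm\half\qquad\text{for all four pairs $(a,b)$.}
\end{equation}
In turn, \eqref{ring} implies (H2) for a diagonal between $a$ and $b$ of either orientation. So in
both partition functions the heights away from $x$ obey the same conditions: (H1), \eqref{ring}, and
(H2) for the unchanged arrows. Fix such heights. The remaining inequalities are
\begin{align*}
\lambda&:=\max\phi_{b_\pm}\ \leq\ \phi_x\ \leq\ \min\phi_{a_\pm}+\half=:\mu &&\text{for }\bk,\\
\lambda'&:=\max\phi_{a_\pm}-\half\ \leq\ \phi_x\ \leq\ \min\phi_{b_\pm}=:\mu' &&\text{for }\bk'.
\end{align*}
The four bounds lie in $\half|i_x|+\Z$. By \eqref{ring}, $r=\mu-\lambda$ and $r'=\mu'-\lambda'$
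belong to $\{0,1\}$. If the mutation removes $x$ from $S$, then (H1) for $\bk'$ also requires
$\phi_x=\half|i_x|$, but this is automatic. Indeed, some $a$ and some $b$ are farther from $o$ than
$x$, hence outside $S$ by \eqref{mono} for $\bk'$, and they give $\lambda'\geq\half|i_x|\geq\mu'$.

Since the minimum and the maximum of two numbers add up to their sum,
\begin{equation}\label{minmax}
\alpha:=\phi_{a_+}+\phi_{a_-}=\lambda'+\mu,\qquad
\beta:=\phi_{b_+}+\phi_{b_-}=\lambda+\mu',\qquad \alpha-\beta=r-r'.
\end{equation}
Divide all weights by the contribution of the arrows of $\bk$ that do not touch $x$, which is
independent of $\phi_x$. There remain
$$t_x^{\beta-\alpha}(A/B)^{\phi_x}\quad\text{for }\bk,\qquad\qquad
A^\beta B^{-\alpha}\,(t'_x)^{\alpha-\beta}(B/A)^{\phi_x}\quad\text{for }\bk'.$$
The sums over $\phi_x$ have one or two terms, and they equal
$$t_x^{\beta-\alpha}A^{\lambda}B^{-\mu}(A+B)^{r}\qquad\text{and}\qquad
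(t'_x)^{\alpha-\beta}A^{\beta-\mu'}B^{\lambda'-\alpha}(A+B)^{r'}.$$
By \eqref{minmax} and $A+B=t_xt'_x$, both are equal to $A^\lambda B^{-\mu}\,t_x^{r'}(t'_x)^{r}$.
\end{proof}

\subsection{The solution for general initial data}

The main result follows.

\begin{thm}[\cite{SPY,DF}]\label{main}
For arbitrary initial data $I(\bk,\bt)$, the solution of the $T$-system \eqref{tsys} at any point
with finite shadow equals the dimer partition function \eqref{weight} on the dual ${\mathcal D}^*$
of that shadow. In the coordinates of Section 2, $T_{0,0,n}=Z(\bk,\bt)$.
\end{thm}

\begin{proof}
By Lemma \ref{trunc} we may take $\bk$ truncated. We use induction on $\sum_{x\in S}(p_x-k_x)$. If
$S$ is empty, both sides equal $t_o$. Otherwise choose $x\in S$ with $k_x$ minimal. A neighbor $y$ at
time $k_x-1$ would satisfy $k_y<p_x-1\leq p_y$ and lie in $S$, contrary to this choice. So we can
mutate at $x$. This lowers the sum by $2$, preserves $T_{0,0,n}$, and preserves $Z$ by Lemma
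\ref{mutation}.
\end{proof}

\begin{example}
Let $k_x=p_x-2$ at the sites $(0,0)$ and $(0,1)$, and $k_x=p_x$ elsewhere. Then ${\mathcal D}^*$ is
a hexagon and a square with a common edge. Condition (H2) reduces to
$0\leq\phi_{0,0}\leq\phi_{0,1}\leq1$. The solutions $(\phi_{0,0},\phi_{0,1})=(0,0),(0,1),(1,1)$
give, in this order, the three terms of
$$T_{0,0,n}=\frac{t_{0,-1}\,t_{0,2}}{t_{0,1}}
+\frac{t_{0,-1}\,t_{1,1}\,t_{-1,1}}{t_{0,0}\,t_{0,1}}
+\frac{t_{1,0}\,t_{-1,0}}{t_{0,0}},$$
in agreement with two applications of \eqref{tsys}.
\end{example}

\section{Discussion and conclusion}

The proof in \cite{DF} is also an induction under mutation, but its invariant is a minor of a
product of matrices. That minor must then be turned into paths, the paths into dimers, and the
step weights and prefactors into face weights. Here the invariant is the partition function
itself, and the matrices, determinants and paths are not needed.

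The closest argument is the urban renewal proof of \cite{SPY}. It has the same induction as ours,
and Lemma \ref{mutation} states the invariance that urban renewal provides there. The savings are
in three places.
\begin{itemize}
\item[(i)] \emph{The local move.} Urban renewal is verified on the possible dimer configurations
around a face. It must be combined with splitting and merging of vertices, according to the shape
of the surface, to produce the graph of the new surface. With heights, the two partition functions
are sums over functions on the same set. The configurations enter only through the bounds
$\lambda,\mu,\lambda',\mu'$, and the shape drops out because removing an arrow has the same effect
on the weight as adding its reverse.
\item[(ii)] \emph{The exponents.} A mutation changes the degrees of the adjacent faces, and it can
turn an inner face into an external one. The linear formula \eqref{eps} holds at every site, so none
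of this has to be followed during the induction.
\item[(iii)] \emph{The boundary.} In \cite{SPY,HEN} the induction runs over matchings of a larger
graph, and one must prove that these are forced outside the shadow. Here the heights outside $S$
are prescribed. That this condition survives a mutation is the single inequality
$\lambda'\geq\half|i_x|\geq\mu'$.
\end{itemize}
The theorem of \cite{SPY} also allows coefficients in the recurrence. They are not part of the
theorem of \cite{DF}, and we have not considered them.

\end{document}
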